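\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Prog}{\mathrm{Prog}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Local Smoothness and the Minimax Regret of\\ Bandit Submodular Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the minimax regret of bandit submodular minimization against an adaptive adversary. For $n$ elements and $T$ rounds it is
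\[\tilde\Theta\left(\min\left\{T,\ (nT)^{2/3},\ n^{7/6}\sqrt T\right\}\right).\]
The best earlier upper bounds we know of are $O(nT^{2/3})$ and $\tO(n^{5/2}\sqrt T)$, and $\tO(n^{3/2}\sqrt T)$ for stochastic losses. The best earlier lower bound is the rate $\Omega(n\sqrt T)$ of linear bandits.

Our upper bounds involve quantities resembling the local smoothness that Sidford and Tian introduced for $\ell_\infty$ regression. The bounds also show that $\tO(\min\{n^2/\eps^3,\,n^{7/3}/\eps^2\})$ noisy evaluations suffice to minimize a bounded submodular function to error $\eps$. This improves on $O(n^3/\eps^2)$, and its exponent of $n$ is optimal for fixed $\eps$.
\end{abstract}

\section{Introduction}

A function $f:2^{[n]}\to\R$ is \emph{submodular} if
\[f(A)+f(A')\ge f(A\cup A')+f(A\cap A')\quad\text{for all }A,A'\subseteq[n].\]
Cut functions, matroid ranks and entropies are examples. We study the problem, introduced by Hazan and Kale \cite{HK12}, of minimizing a sequence of such functions while seeing only one value of each.

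\begin{definition}[Bandit submodular minimization]\label{def:game}
In round $t=1,\dots,T$ an adversary picks a submodular $f_t:2^{[n]}\to[0,1]$, which may depend on $A_1,\dots,A_{t-1}$. A randomized learner picks $A_t\subseteq[n]$ and observes only $f_t(A_t)$. The regret is
\[\max_{S\subseteq[n]}\ \E\sum_{t\le T}\big(f_t(A_t)-f_t(S)\big).\]
We write $\mathfrak R(n,T)$ for the infimum over learners of the supremum over adversaries of the regret.
\end{definition}

This is the usual pseudo-regret against a non-oblivious adversary \cite{BC12}. Regret $\mathrm{poly}(n)\cdot\tO(\sqrt T)$ is known from bandit convex optimization, but the dependence on $n$ has remained open. In particular, it was not known whether submodular losses are harder than linear ones, whose minimax regret is $\tilde\Theta(\min\{T,n\sqrt T\})$.

\subsection{Regret results}

Our main result gives the dependence on both parameters. Throughout, $n\ge2$, and $\tO,\tilde\Omega,\tilde\Theta$ hide powers of $\log(nT)$.

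\begin{theorem}[Minimax regret]\label{thm:main}
For all $T\ge1$ and all $n$ larger than an absolute constant,
\[\mathfrak R(n,T)=\tilde\Theta\left(\min\left\{T,\ (nT)^{2/3},\ n^{7/6}\sqrt T\right\}\right).\]
\end{theorem}

The three regimes meet at $T=n^2$ and $T=n^3$. Theorem~\ref{thm:main} follows from the trivial bound $T$ and the next three theorems.

\begin{theorem}[Short horizons]\label{thm:short}
There is a learner with regret $O((nT)^{2/3}\log^{1/3}n)$ that uses $O(n)$ arithmetic operations per round.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For $n$ larger than an absolute constant,
\[\mathfrak R(n,T)=\Omega\left(\min\{T,(nT)^{2/3},n^{7/6}\sqrt T\}\big/\log^{3/4}(nT)\right).\]
\end{theorem}

\begin{theorem}[Long horizons]\label{thm:long}
$\mathfrak R(n,T)=\tO(n^{7/6}\sqrt T)$.
\end{theorem}

There are two limitations. The learner of Theorem~\ref{thm:long} comes from a minimax argument, and we do not claim that it is efficient. Also, the adversary of Theorem~\ref{thm:lower} uses its adaptivity. For oblivious or stochastic losses our upper bounds still apply, but they may exceed the lower bound $\Omega(n\sqrt T)$ by a factor $\tO(n^{1/6})$.

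\subsection{Noisy minimization results}

Suppose $f:2^{[n]}\to[0,1]$ is submodular, and a query $A$ returns an independent random number in $[0,1]$ with mean $f(A)$. Ito \cite{Ito19} showed that expected error $\eps$ can be reached with $O(n^3/\eps^2)$ queries and requires $\Omega(n^2/\eps^2)$.

\begin{corollary}[Noisy oracle]\label{cor:noisy}
A set $A$ with $\E f(A)\le\min f+\eps$ can be found in polynomial time with $O(n^2\eps^{-3}\log n)$ noisy queries. Without a bound on the running time, $\tO(n^{7/3}/\eps^2)$ queries also suffice.
\end{corollary}
\begin{proof}
The proofs of Theorems~\ref{thm:short} and~\ref{thm:long} use only that the feedback lies in $[0,1]$ and has conditional mean $f_t(A_t)$. Take $f_t=f$ and output $A_t$ for a uniformly random $t$.
\end{proof}

\subsection{Previous work}

\noindent{\bf Bandit minimization.} Hazan and Kale \cite{HK12} obtained regret $O(nT^{2/3})$ by gradient descent on the Lov\'asz extension. A random level set of $x$ gives an unbiased estimate of the extension at $x$, so results for noisy convex bandits apply as well \cite{BE16,BLE17,Lat20,FHLM24}. Table~\ref{tab} lists the best bounds known to us.

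For general convex losses in dimension $n$, the classical information-ratio method cannot go below $n^{3/2}\sqrt T$ \cite{BLS25}. Rajaraman \cite{Raj26} gave a lower bound superlinear in $n$ for general convex losses, using curvature hidden from the learner. Our lower bound shares that theme, but needs losses that are submodular.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Reference}&\textbf{Regret}&\textbf{Losses}&\textbf{Efficient}\\\hline\hline
\cite{HK12}&$O(nT^{2/3})$&adversarial&yes\\\hline
\cite{Lat20}&$\tO(n^{5/2}\sqrt T)$&adversarial&no\\\hline
\cite{FHLM24}&$\tO(n^{3/2}\sqrt T)$&stochastic&yes\\\hline
\cite{DHK07,Ito19}&$\Omega(\min\{T,n\sqrt T\})$&stochastic&--\\\hline
This paper&$\tO((nT)^{2/3})$&adaptive&yes\\
&$\tO(n^{7/6}\sqrt T)$&adaptive&no\\
&$\tilde\Omega(\min\{T,(nT)^{2/3},n^{7/6}\sqrt T\})$&adaptive&--\\\hline
\end{tabular}
\caption{Regret bounds for bandit submodular minimization.}\label{tab}
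\end{table}

\noindent{\bf Local smoothness.} Sidford and Tian \cite{ST18} accelerate $\ell_\infty$ regression by measuring the smoothness of a softmax separately in each direction at the current point. They take steps short enough that these quantities are multiplicatively stable. They then bound their sum, which is far below its worst-case estimate, and sample according to them. One of their bounds reads off the trace of a Hessian from random test vectors. We borrow their term, and parts of our analysis resemble these steps, but we use none of their theorems. Their paper does not consider online learning or submodular functions.

\medskip\noindent{\bf Ideas that we use.} The reduction to a one-round Bayesian inequality is from \cite{RV16,BDKP15}, and potentials other than entropy appear in \cite{LS19}. Paying for Gaussian smoothing with a curvature term is an idea from \cite{BLE17,LG23,FHLM24}. Lemma~\ref{lem:steps} is a weighted form of outlier removal \cite{DV04}. The small bias of coordinatewise noise on the Lov\'asz extension is used in \cite{CGJS23}. Hiding a random set inside a minimum of simple functions is a device from \cite{SF11}, and layered hard instances appear in \cite{CCK21}.

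\subsection{Organization}
\begin{itemize}
\item \textbf{Section~\ref{sec:overview}: Overview.} Notation and an outline of the three proofs.
\item \textbf{Section~\ref{sec:short}: Short horizons.} The efficient learner of Theorem~\ref{thm:short}.
\item \textbf{Section~\ref{sec:lower}: Lower bound.} The adversary of Theorem~\ref{thm:lower}.
\item \textbf{Section~\ref{sec:long}: Long horizons.} The proof of Theorem~\ref{thm:long}. Two routine Gaussian estimates are proved in the appendix.
\end{itemize}

\section{Overview}\label{sec:overview}

\subsection{Basic definitions}

\noindent{\bf General notation.} We write $\one_A$ for the indicator vector of $A$, $\{x>\tau\}$ for $\{j:x_j>\tau\}$, and $\norm{v}_M^2=v^\top Mv$. The pseudoinverse of $M$ is $M^+$. The logistic function is $\ell(u)=1/(1+e^{-u})$. It satisfies
\[\tfrac14(1-u^2/4)\le\ell'(u)\le\min\{\tfrac14,e^{-|u|}\}.\]

\noindent{\bf Lov\'asz extension.} Let $h:2^B\to\R$ and $x\in\R^B$. List $B$ as $j_1,j_2,\dots$ in decreasing order of $x$, and put
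\[\hat h(x)=\sum_i x_{j_i}\big(h(\{j_1,\dots,j_i\})-h(\{j_1,\dots,j_{i-1}\})\big).\]
This is linear in $h$, and continuous and piecewise linear in $x$. Its gradients $y$ satisfy $\ip yx=\hat h(x)$ and $\ip y{\one_B}=h(B)-h(\emptyset)$. For $x\in[a,a']^B$,
\begin{equation}\label{eq:levels}
\hat h(x)=\int_a^{a'}h(\{x>\tau\})\,d\tau+a\,h(B)-a'h(\emptyset).
\end{equation}

\begin{fact}[\cite{Lov83}]\label{fact:lov}
If $f$ is submodular, then $\hat f$ is convex, and every gradient $y$ of $\hat f$ satisfies $\ip y{\one_S}\le f(S)-f(\emptyset)$ for all $S$.
\end{fact}

If $f$ also takes values in $[0,1]$, then $\norm y_\infty\le1$. Taking $S=\{y>0\}$ gives $\norm y_1\le2$.

\subsection{Overview of our methods}

This subsection is informal, and the proofs do not rely on it.

\medskip\noindent{\bf Variance as a sum of local smoothnesses.} The first learner samples a set from a softmax of temperature $\sigma$ around a random threshold. The variance of its gradient estimate is $1/\sigma$ times the sum of the local coordinate smoothnesses of that softmax. Each of these can be of order $1/\sigma$, but its average over thresholds is $1$. The regret is therefore about $\sigma T+n\sqrt{T/\sigma}$.

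\medskip\noindent{\bf Making exploration expensive.} The adversary hides a set $S$ with advantage $\eps$. It groups the elements into $r$ layers by their posterior probability of lying in $S$, and charges $\beta$ for splitting layers. The charge is waived near $S$. Concealing the waiver costs $S$ about $\beta(1/r+\sqrt{r/n})$. With $r=n^{1/3}$, exploring can thus be made $n^{1/3}$ times as costly as the advantage. The layers are recomputed in every round, so partial knowledge of $S$ never exposes the waiver.

\medskip\noindent{\bf Local smoothness along candidate minimizers.} For long horizons we sort the elements by posterior marginal and cut them into blocks of size $m\approx n^{2/3}$. In each block we smooth the loss by Gaussian noise. Every candidate $S$ gets its own step size, short enough for the Hessian to be stable along the step. Averaged over $S$, the curvature along these steps is the trace term that smoothing costs, so the two cancel. A bound on the sum of the inverse step sizes makes the variance about $\sqrt m$ per element. With $n$ bits to learn, the regret is about $\sqrt{n\cdot n\sqrt m\cdot T}$.

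Where the marginals are crowded, we must use less noise, and the variance is too large. There, however, observations push the marginals apart. We add a convex potential that measures their spread and charge the excess to it.

\section{Regret $\tO((nT)^{2/3})$ via softmax sampling}\label{sec:short}

Fix $\sigma\in(0,1]$. For $x\in[0,1]^n$ and $\tau\in\R$, consider the softmax over all sets,
\[\sigma\log\sum_{A\subseteq[n]}\exp\Big(\frac1\sigma\sum_{j\in A}(x_j-\tau)\Big).\]
Its gradient in $x$ has entries $q_j=\ell((x_j-\tau)/\sigma)$. Its Hessian is diagonal, and the entries are the local coordinate smoothnesses
\[L_j(x,\tau)=q_j(1-q_j)/\sigma\le e^{-|x_j-\tau|/\sigma}/\sigma .\]

\begin{definition}[Softmax learner]
Start at $x=\frac12\one$, and in each round do the following.
\begin{enumerate}
\item Draw $\tau$ with density $\nu(\tau)=\exp(-\mathrm{dist}(\tau,[0,1])/2\sigma)/(1+4\sigma)$.
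\item Play the set $A$ that contains each $j$ independently with probability $q_j$.
\item Put $\tilde y=f_t(A)(\one_A-q)/(\sigma\nu(\tau))$, and replace $x$ by the projection of $x-\eta\tilde y$ onto $[0,1]^n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:est}
Condition on the past and on $f=f_t$, and let $y=\E\tilde y$. Then $\E\norm{\tilde y}_2^2\le20n/\sigma$, and for all $S$,
\[\E f(A)-f(S)\le\ip y{x-\one_S}+4\sigma(\log(2n)+2).\]
\end{lemma}
\begin{proof}
Since $1/\nu(\tau)\le5e^{|x_j-\tau|/2\sigma}$ for every $j$,
\[\E\norm{\tilde y}_2^2\le\sum_j\int\frac{L_j(x,\tau)}{\sigma\nu(\tau)}\,d\tau\le\frac{20n}\sigma.\]
Let $\xi$ have independent coordinates with distribution function $\ell$, and let $X=x+\sigma\xi$. Given $\tau$, the set $A$ is distributed as $\{X>\tau\}$. The density of $X_j$ at $\tau$ is $L_j(x,\tau)$. Hence
\[y_j=\int L_j(x,\tau)\,\E\big[f(A\cup\{j\})-f(A\setminus\{j\})\mid\tau\big]\,d\tau=\E\,\partial_j\hat f(X).\]
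Fact~\ref{fact:lov} gives $\ip y{\one_S}\le f(S)-f(\emptyset)$. Let $D=\E\norm\xi_\infty\le\log(2n)+1$. By Jensen's inequality,
\[\ip yx\ge\E\hat f(X)-2\sigma D\ge\hat f(x)-2\sigma D.\]
Let $X'$ be $X$ clipped to $[0,1]^n$. We have $\nu\le1$ and $\Pr[\tau\notin[0,1]]\le4\sigma$, so \eqref{eq:levels} gives
\[\E f(A)\le f(\emptyset)+\E\hat f(X')+4\sigma\le f(\emptyset)+\hat f(x)+2\sigma D+4\sigma.\]
Combining the three inequalities proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Projected gradient descent \cite{Zin03} satisfies
\[\sum_t\ip{\tilde y_t}{x_t-\one_S}\le\frac n{8\eta}+\frac\eta2\sum_t\norm{\tilde y_t}_2^2.\]
With $\eta=\sqrt{\sigma/80T}$, Lemma~\ref{lem:est} bounds the regret by $n\sqrt{5T/\sigma}+O(\sigma T\log n)$. Take $\sigma^3=n^2/(T\log^2(2n))$. If this exceeds $1$, the trivial bound $T$ suffices.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

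\subsection{Constructing the adversary}

Let $L=20\log(nT)$ and $r=\lceil n^{1/3}\rceil$, and set
\[\eps=\frac{\min\{1,(n^2/T)^{1/3},n^{7/6}/\sqrt T\}}{32L^{3/4}},\qquad
\beta=\min\Big\{\frac14,\frac{\eps n^{1/3}}{64\sqrt L}\Big\},\qquad\nu=\frac1{8\sqrt L}.\]
Checking both terms in the definition of $\beta$ shows that
\begin{equation}\label{eq:params}
\eps\le\nu,\qquad\beta\ge\frac{16L\eps^3T}{n^2}=\frac{\eps^3T}{4n^2\nu^2}.
\end{equation}

The adversary draws $Z\sim\cN(0,I_n)$ and independent $\xi_t\sim\cN(0,\nu^2)$. Given $Z$, it puts each $j$ in a hidden set $S$ independently with probability $\ell(Z_j)$. It maintains a Gaussian $\cN(\bar Z_t,\Sigma_t)$, initially $\cN(0,I)$. Round $t$ proceeds as follows.
\begin{enumerate}
\item Let $p_j$ be the mean of $\ell(Z'_j)$ for $Z'\sim\cN(\bar Z_t,\Sigma_t)$. Partition $[n]$ into at most $r$ \emph{layers} $B$ by the value of $\lceil rp_j\rceil$. Let $P_t$ be the orthogonal projection that subtracts the mean on each layer, and let $\Gamma_B=|B|/r+\sqrt{|B|L}$.
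\item Use the loss
\begin{equation}\label{eq:loss}
f_t(A)=\frac12+\xi_t-\frac\eps n\ip{Z-\bar Z_t}{P_t\one_A}
+\frac\beta n\sum_B\min\big\{|A\cap B|,\,|B\setminus A|,\,|(A\triangle S)\cap B|+\Gamma_B\big\}.
\end{equation}
If this function leaves $[0,1]$, use the zero function instead.
\item Let $a_t=P_t\one_{A_t}$ and $o_t=\xi_t-\frac\eps n\ip{Z-\bar Z_t}{a_t}$. Condition the Gaussian on this noisy linear observation of $Z$. In particular,
\begin{equation}\label{eq:kalman}
\Sigma_{t+1}^{-1}=\Sigma_t^{-1}+(\eps/n\nu)^2a_ta_t^\top.
\end{equation}
\end{enumerate}

\begin{lemma}
The function \eqref{eq:loss} is submodular.
\end{lemma}
\begin{proof}
It suffices to treat one summand, as a function of $A\subseteq B$. It has the form $\min_X\{|A\triangle X|+c(X)\}$, where $X$ ranges over the chain $\emptyset\subseteq S\cap B\subseteq B$. Checking each element shows that
\[|A\triangle X|+|A'\triangle X'|\ge|(A\cup A')\triangle(X\cup X')|+|(A\cap A')\triangle(X\cap X')|.\]
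On a chain, $c(X)+c(X')=c(X\cup X')+c(X\cap X')$. Apply both relations to the minimizers $X,X'$ for $A,A'$.
\end{proof}

\subsection{Analysis}

Fix a learner. In the \emph{ideal game} the adversary's state evolves as above, but the learner's feedback is
\[v_t=\frac12+o_t+\frac\beta n\sum_B\min\{|A_t\cap B|,|B\setminus A_t|\}.\]
Let $\mathcal F_t$ be generated by the learner's coins and $o_1,\dots,o_{t-1}$. In the ideal game $A_t$ is $\mathcal F_t$-measurable. The law of $Z$ given $\mathcal F_t$ is exactly $\cN(\bar Z_t,\Sigma_t)$, with $\Sigma_t\preceq I$. Given $Z$, the set $S$ is independent of $\mathcal F_t$.

\begin{lemma}\label{lem:couple}
In the ideal game, except with probability $6(nT)^{-9}$, the following holds for all $t$: the function \eqref{eq:loss} takes values in $[0,1]$, and it equals $v_t$ at $A_t$.
\end{lemma}
\begin{proof}
Condition on $\mathcal F_t$. Except with probability $(2n+2)e^{-L/2}$, we have $|\xi_t|\le1/8$ and $\norm{Z-\bar Z_t}_\infty\le\sqrt L$. Then the linear term has absolute value at most $\eps\sqrt L\le1/8$. The last term lies in $[0,1/8]$. This proves the first claim.

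Fix a layer $B$ and let $D=|(A_t\triangle S)\cap B|$. The $p_j$ with $j\in B$ are within $1/r$ of a common $q\in[0,1]$. So
\[\E D\ge(1-q)|A_t\cap B|+q|B\setminus A_t|-\frac{|B|}r\ge\min\{|A_t\cap B|,|B\setminus A_t|\}-\frac{|B|}r.\]
The map $Z\mapsto\E[D\mid Z]$ is $\frac14\sqrt{|B|}$-Lipschitz. By Gaussian concentration, it falls below its mean by $\frac12\sqrt{|B|L}$ with probability at most $e^{-2L}$. By Hoeffding's inequality, $D$ falls below $\E[D\mid Z]$ by that amount with probability at most $e^{-L/2}$. Outside these events the third entry of the minimum in \eqref{eq:loss} can be dropped. A union bound over layers and rounds finishes the proof.
\end{proof}

\begin{lemma}\label{lem:advantage}
Let $Q=\E\sum_t\norm{a_t}_2^2$ in the ideal game. For large $n$ and every $t$,
\[\E\ip{Z-\bar Z_t}{P_t\one_S}\ge\frac{5n}{32}-\frac{\eps^2Q}{4n^2\nu^2}.\]
\end{lemma}
\begin{proof}
Gaussian integration by parts, given $\mathcal F_t$, shows that
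\[\E\ip{Z-\bar Z_t}{\one_S}=\E\sum_j(\Sigma_t)_{jj}\,\ell'(Z_j)\ge\frac{3n}{16}-\frac14\E\,\tr(I-\Sigma_t).\]
Here we used $\ell'\le1/4$, and the unconditional bound $\E\,\ell'(Z_j)\ge3/16$. By \eqref{eq:kalman},
\[\E\,\tr(I-\Sigma_t)\le\E\,\tr(\Sigma_t^{-1}-I)\le(\eps/n\nu)^2Q.\]
Finally, $I-P_t$ has rank at most $r$, so $\E|\ip{(I-P_t)(Z-\bar Z_t)}{\one_S}|\le\sqrt{rn}\le n/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $\sum_B\Gamma_B\le n/r+\sqrt{nrL}\le2n^{2/3}\sqrt L$. So at $A=S$ the last term of \eqref{eq:loss} is at most $\eps/32$. In the ideal game, define
\[\Delta=\sum_t\Big(v_t-\frac12-\xi_t+\frac\eps n\ip{Z-\bar Z_t}{P_t\one_S}-\frac\eps{32}\Big).\]
Note that $\E o_t=0$ and
\[\norm{a_t}_2^2=\sum_B\frac{|A_t\cap B|\,|B\setminus A_t|}{|B|}\le\sum_B\min\{|A_t\cap B|,|B\setminus A_t|\}.\]
Lemma~\ref{lem:advantage} and \eqref{eq:params} now give
\[\E\Delta\ge\frac{\beta Q}n+\frac{\eps T}8-\frac{\eps^3TQ}{4n^3\nu^2}\ge\frac{\eps T}8.\]
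Run the real and ideal games with the same randomness. On the event of Lemma~\ref{lem:couple} they coincide, by induction on $t$, and $\sum_t(f_t(A_t)-f_t(S))\ge\Delta$. Off that event the sum is at least $-T$. Since $\E\Delta^2=O(T^2)$, Cauchy--Schwarz shows that the real sum has expectation at least $\eps T/8-O(T(nT)^{-9/2})\ge\eps T/16$. Fixing the best outcome of $(Z,S,\xi)$ gives an adversary and a comparator as in Definition~\ref{def:game}.
\end{proof}

\section{Improved regret for long horizons via local step sizes}\label{sec:long}

We prove Theorem~\ref{thm:long}. Assume $T\ge n^{7/3}$, since otherwise the bound is trivial. Let $m=\lceil n^{2/3}\rceil$. Let $\gamma$ be the largest number of the form $2^{-i}/\sqrt m$, with $i\ge0$ an integer, that is at most $n^{1/6}/\sqrt T$. Then $\gamma=\Theta(n^{1/6}/\sqrt T)$, $\gamma n\le1$ and $n/m\le\sqrt m$.

In this section $L=C_0\log(nT)$ for a large constant $C_0$. We write $X\lesssim Y$ if $X\le L^{O(1)}Y$. A term is \emph{negligible} if its absolute value is at most $(nTL)^{O(1)}e^{-L/8}$. The implied exponents do not depend on $C_0$, so we can choose $C_0$ to make every negligible term at most $\gamma$.

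\subsection{Reduction to one round}

An \emph{instance} is a distribution $\mu$ on sets $S\subseteq[n]$, with a submodular $f_S:2^{[n]}\to[0,1]$ for each $S$ in its support. We write
\[\bar f=\E_Sf_S,\qquad h_S=f_S-\bar f,\qquad p=\E_S\one_S,\qquad c(A)=\E_S[h_S(A)\one_S].\]
For bookkeeping, add $m+1$ \emph{anchors} that belong to every $S$, and $m+1$ that belong to none. They have $p_j\in\{0,1\}$ and $c_j(A)=0$, and they are never arguments of a loss. Let $V$ consist of $[n]$ and the anchors, so $|V|\le5n$. With $\mathcal S=\{\gamma,2\gamma,4\gamma,\dots\}\cap[0,8]$, define
\[\Psi(\mu)=\sum_S\mu(S)\log\mu(S)+\frac1n\sum_{s\in\mathcal S}\sum_{i,j\in V}\sqrt{s^2+(p_i-p_j)^2}.\]
This function is convex in $\mu$, and $|\Psi|=O(nL)$. Draw $S\sim\mu$ and then a bit with mean $f_S(A)$. Let $\mu'$ be the posterior of $S$ given the bit, and let
\[\Prog(A)=\E\Psi(\mu')-\Psi(\mu)\ge0.\]

\begin{lemma}[One round]\label{lem:round}
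For every instance there is a distribution $\pi$ on $2^{[n]}$ with
\[\E_{A\sim\pi}\bar f(A)-\E_Sf_S(S)\lesssim\gamma n+\frac{\sqrt m}\gamma\,\E_{A\sim\pi}\Prog(A).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:long}, given Lemma~\ref{lem:round}]
Let the learner replace each observation by a random bit with that mean. There are finitely many deterministic strategies that map past bits to sets. A pure strategy of the opponent is a comparator $S$ together with a deterministic adaptive adversary. Payoffs are bounded and one side has finitely many pure strategies. By the minimax theorem, it therefore suffices to bound the Bayesian regret under each finitely supported prior on the opponent's strategies.

In round $t$, let $\mu_t$ be the posterior of $S$. Let $f_S$ be the expectation of $f_t$ given $S$ and the history. This is an instance, and we play $A_t\sim\pi$ using fresh randomness. The left side of Lemma~\ref{lem:round} is the conditional regret of the round, and the progress terms telescope in expectation. The total is $\lesssim\gamma nT+n\sqrt m/\gamma=O(n^{7/6}\sqrt T)$.
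\end{proof}

From now on we fix an instance. The two parts of $\Psi$ give two bounds on progress.

\begin{lemma}\label{lem:prog}
We have $\Prog(A)\ge2\E_Sh_S(A)^2$. Moreover, let $s\in\mathcal S$ and $D,D'\subseteq V$ satisfy $|p_i-p_j|\le s$ for all $i\in D$, $j\in D'$. Then
\[\sum_{i\in D,\,j\in D'}|c_i(A)-c_j(A)|\le\gamma|D||D'|+\frac{46sn}\gamma\Prog(A).\]
\end{lemma}
\begin{proof}
Each term of $\Psi$ is convex, so each contributes a nonnegative amount to $\Prog$. The entropy term contributes the mutual information between $S$ and the bit. Pinsker's inequality then gives the first claim.

Let $\psi(t)=\sqrt{s^2+t^2}$. On $[-2s,2s]$ we have $\psi''\ge5^{-3/2}/s$. Together with convexity, this gives, for $|t|\le s$ and all $\delta$,
\[\psi(t+\delta)-\psi(t)-\psi'(t)\delta\ge\frac{\delta^2}{23(s+|\delta|)}.\]
Let $\delta$ be the change in $p_i-p_j$ from $\mu$ to $\mu'$. It has mean zero, and its covariance with the bit is $c_i(A)-c_j(A)$. Thus $\E|\delta|\ge d:=|c_i(A)-c_j(A)|$. The map $d\mapsto d^2/(s+d)$ is convex and increasing, so the pair $(i,j)$ contributes at least $d^2/(23n(s+d))$ to $\Prog(A)$. Since $s\ge\gamma$, we have $d\le\gamma+\frac{2s}\gamma\cdot\frac{d^2}{s+d}$. Now sum over pairs.
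\end{proof}

\subsection{Splitting the ground set into blocks}

Let $g=\bar f-\min\bar f$, which takes values in $[0,1]$. Let $R_0=\int_0^1g(\{p>\tau\})\,d\tau$, where level sets are taken in $[n]$.

\begin{lemma}\label{lem:blocks}
The set $[n]$, sorted by decreasing $p$, can be cut into consecutive blocks $B_1,\dots,B_K$ with widths $w_k\in[\gamma,m^{-1/2}]$, so that the following hold for $U_k=B_1\cup\dots\cup B_k$.
\begin{enumerate}
\item $|B_k|\le m$, the marginals of $B_k$ lie in an interval of length $w_k$, and $\sum_kw_k\le2$.
\item If $w_k<m^{-1/2}$, some interval of length $2w_k$ contains the marginals of $B_k$ and those of at least $m$ elements of $V$.
\item $\sum_kw_k\big(g(U_{k-1})+g(U_k)\big)\le2LR_0+2\gamma n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Tile $\R$ by cells $(a,a+m^{-1/2}]$ with a uniformly random shift $\omega$. Halve any cell that is longer than $\gamma$ and contains the marginals of more than $m$ elements of $V$, until no such cell remains. The elements of $[n]$ in a final cell, if there are any, form a block whose width is the length of the cell. In a cell of length $\gamma$ we cut them into several blocks of size at most $m$ if necessary. Property 2 holds by looking at the parent cell.

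Blocks of width $\gamma$ have total width at most $\gamma n\le1$. Now let $B_k$ have cell $(a,a+s]$ with $s>\gamma$. Because of the anchors, this cell contains neither $0$ nor $1$, so $0\le a<a+s<1$. Such cells are disjoint, which gives property 1. Also $U_k=\{p>a\}$ and $U_{k-1}=\{p>a+s\}$. So the blocks of width $s$ contribute at most
\[2s\sum_{\tau\in(\omega+s\mathbb Z)\cap[0,1)}g(\{p>\tau\})\]
to the sum in property 3. This has expectation $2R_0$. There are at most $L$ widths, so some shift satisfies property 3.
\end{proof}

\begin{lemma}\label{lem:first}
Let $q\ge w_k$. Let $D\subseteq V$ be such that the marginals of $D\cup B_k$ lie in an interval of length $q$. If $v$ is supported on $D$, $\sum_iv_i=0$ and $\norm v_\infty\le1$, then for every $A$,
\[|\ip v{c(A)}|\le\gamma|D|+O(q\sqrt m/\gamma)\,\Prog(A).\]
\end{lemma}
\begin{proof}
For any nonempty $D'$ we have $\ip v{c(A)}=|D'|^{-1}\sum_{i\in D,j\in D'}v_i(c_i(A)-c_j(A))$. By Lemma~\ref{lem:prog}, it suffices to find admissible $s$ and $D'$ with $sn/|D'|=O(q\sqrt m)$. If $q\ge m^{-1/2}$, take $D'=[n]$ and $s\in[1,2]$. Otherwise take the elements given by property 2 and $s\in[3q,6q]$, and use $n/m\le\sqrt m$.
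\end{proof}

\subsection{Single block analysis}

Fix a block. Write $B=B_k$, $b=|B|$, $w=w_k$ and $U=U_{k-1}$. In this subsection all vectors, including $p$, are restricted to $B$. Let $\bar F$ and $F_S$ be the Lov\'asz extensions of $Q\mapsto\bar f(U\cup Q)$ and $Q\mapsto f_S(U\cup Q)$ on $2^B$. Put
\[a_S=\frac{|S\cap B|}b,\qquad z_S=\one_{S\cap B}-a_S\one_B,\qquad\kappa=\frac1{324L},\qquad\lambda=\frac{\kappa w}{\sqrt m}.\]
Note that $\norm{z_S}_2^2\le b\le m$.

\subsubsection{Local step sizes}

We give each direction $z_S$ its own step size $\lambda_S$. Its inverse plays the role of a local smoothness. Some inverses may be very large, but their weighted sum is bounded.

\begin{lemma}\label{lem:steps}
There are step sizes $\lambda_S\in\{\lambda,\lambda/2,\lambda/4,\dots\}$, all at least $\kappa\gamma/(2\sqrt m)$, such that the matrix $C=\gamma^2I+\E_S[\lambda_Sz_Sz_S^\top]$ and the numbers $\chi_S=\lambda_S\norm{z_S}_{C^{-1}}$ satisfy
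\[\chi_S\le\kappa\ \text{ for all }S,\qquad\E_S\chi_S^2\le\lambda b,\qquad\E_S\big[\lambda_S^{-1};\ \lambda_S<\lambda\big]\lesssim b.\]
\end{lemma}
\begin{proof}
Start with every $\lambda_S=\lambda$. While some $S$ has $\chi_S>\kappa$, halve $\lambda_S$ and recompute $C$. Since $\chi_S\le\lambda_S\sqrt m/\gamma$, only step sizes above $\kappa\gamma/\sqrt m$ are halved, so the process stops.

One halving raises $\E_S\lambda_S^{-1}$ by $\mu(S)/\lambda_S$. By concavity, it lowers $\log\det C$ by at least
\[\tfrac12\mu(S)\lambda_S\norm{z_S}_{C^{-1}}^2\ge\frac{\kappa^2\mu(S)}{2\lambda_S}.\]
The total decrease of $\log\det C$ is at most $b\log(1+\lambda/\gamma^2)\le bL$. Hence $\E_S[\lambda_S^{-1}-\lambda^{-1}]\le2bL/\kappa^2$. This gives the third claim, because $\lambda_S^{-1}\le2(\lambda_S^{-1}-\lambda^{-1})$ when $\lambda_S<\lambda$. Finally, $\E_S\chi_S^2\le\lambda\,\tr(C^{-1}\E_S[\lambda_Sz_Sz_S^\top])\le\lambda b$.
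\end{proof}

The noise must not be much wider than the block, so we cap $C$ at $w^2$. Define
\[\Sigma=(C^{-1}+w^{-2}I)^{-1},\qquad P=\Sigma C^{-1},\qquad u_S=Pz_S,\qquad\phi_S=2\lambda_S(u_S+\chi_Sz_S).\]
These matrices are symmetric and commute. They satisfy $0\preceq P\preceq I$, $\Sigma\preceq C$ and $\frac12\gamma^2I\preceq\Sigma\preceq w^2I$. It follows that
\begin{equation}\label{eq:algebra}
z_S=u_S+w^{-2}\Sigma z_S,\qquad\E_S[\lambda_Su_Sz_S^\top]=\Sigma-\gamma^2P,\qquad\E_S[\lambda_Su_Su_S^\top]\preceq PCP\preceq\Sigma.
\end{equation}
Also $\lambda_S\norm{u_S}_{\Sigma^{-1}}\le\chi_S$ and $\lambda_S^2\norm{z_S}_{\Sigma^{-1}}^2\le\chi_S^2+\lambda^2b/w^2\le2\kappa^2$. Therefore
\begin{equation}\label{eq:short}
\norm{\phi_S}_{\Sigma^{-1}}\le3\chi_S\le3\kappa,\qquad\norm{\phi_S}_\infty\le w.
\end{equation}
Let $N\sim\cN(0,\Sigma)$ be independent of $S$. Define $\bar G(x)=\E_N\bar F(x+N)$, $G_S(x)=\E_NF_S(x+N)$, and $H=\nabla^2\bar G(p)\succeq0$.

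\subsubsection{Curvature along the steps}

The next two lemmas are proved in Appendix~\ref{app}. The second says that the Hessian is multiplicatively stable along short steps.

\begin{lemma}\label{lem:lr}
Let $N'\sim\cN(0,M)$ with $M\succ0$, and let $t=\norm\phi_{M^{-1}}\le1/(2\sqrt L)$. Let $\Lambda=\exp(\phi^\top M^{-1}N'-t^2/2)$ be the likelihood ratio of the shift by $\phi$. Then $(\E|\Lambda-1|^4)^{1/4}=O(t)$, and $|\Lambda-1|\le4t\sqrt L$ except with probability $2e^{-L}$.
\end{lemma}

\begin{lemma}\label{lem:stable}
We have $\tr H\le2b/\gamma$. If $t=\norm\phi_{\Sigma^{-1}}\le1/(4\sqrt L)$, then for all $v,v'$,
\[|v^\top(\nabla^2\bar G(p+\phi)-H)v'|\le6t\sqrt L\,\norm v_H\norm{v'}_H+O(b/\gamma)\,e^{-L/2}\norm v_2\norm{v'}_2.\]
\end{lemma}

We now use the directions $z_S$ as random test vectors for $H$.

\begin{lemma}\label{lem:curv}
$\E_S\ip{\nabla\bar G(p+\phi_S)}{\one_{S\cap B}}\ge\bar G(p)-O(\gamma b)$.
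\end{lemma}
\begin{proof}
Fix $S$, and drop the subscript from $u,z,\phi,\chi$. Let $\alpha=18\sqrt L$, so that $\alpha\chi\le1/2$ and $\alpha^2\chi\le1$. Integrate Lemma~\ref{lem:stable} along the step, using \eqref{eq:short}. Up to a negligible term,
\begin{align*}
\ip{\nabla\bar G(p+\phi)-\nabla\bar G(p)}z
&\ge\phi^\top Hz-\alpha\chi\norm\phi_H\norm z_H\\
&\ge2\lambda_S\big(u^\top Hz+\tfrac12\chi\norm z_H^2-\alpha\chi\norm u_H\norm z_H\big)\\
&\ge2\lambda_Su^\top Hz-\lambda_S\norm u_H^2.
\end{align*}
The last line minimizes over $\norm z_H$. By \eqref{eq:algebra}, its expectation over $S$ is at least
\[\tr(H\Sigma)-2\gamma^2\tr(HP)\ge\tr(H\Sigma)-4\gamma b.\]
Since $\ip{\nabla\bar G}{\one_B}$ is constant, we may replace $z$ by $\one_{S\cap B}$ on the left side. It remains to note that $\E_S\one_{S\cap B}=p$, and that Gaussian integration by parts gives
\[\bar G(p)=\E\ip{\nabla\bar F(p+N)}{p+N}=\ip{\nabla\bar G(p)}p+\tr(H\Sigma).\qedhere\]
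\end{proof}

\subsubsection{Charging the error to progress}

Let $\mathcal I=[\min_Bp-Lw,\ \max_Bp+Lw]$, so that $|\mathcal I|\le(2L+1)w$. Let $A_\tau(x)=U\cup\{j\in B:x_j>\tau\}$. The \emph{exploration measure} $\Pi_k$ of the block is defined by
\[\int\varphi\,d\Pi_k=\int_{\mathcal I}\E_N\,\varphi(A_\tau(p+N))\,d\tau .\]

\begin{lemma}\label{lem:error}
$\displaystyle\big|\E_S\ip{\nabla(G_S-\bar G)(p+\phi_S)}{z_S}\big|\lesssim\gamma b+\frac{\sqrt m}\gamma\int\Prog\,d\Pi_k$.
\end{lemma}
\begin{proof}
Let $Y_S(x)=\int_{\mathcal I}h_S(A_\tau(x))\,d\tau$ and $\tilde Y_S(x)=\E_NY_S(x+N)$. By \eqref{eq:levels}, $Y_S$ and $F_S-\bar F$ differ by a constant on $\mathcal I^B$. Both have partial derivatives bounded by $2$, and $p+\phi_S+N$ leaves $\mathcal I^B$ with negligible probability. So we may replace $G_S-\bar G$ by $\tilde Y_S$.

Let $J=\E_S\int h_S^2\,d\Pi_k$. Lemma~\ref{lem:prog} gives $J\le\int\Prog\,d\Pi_k$. Since
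\[\sqrt{b\sqrt m\,J}\le\gamma b+(\sqrt m/\gamma)J,\]
any term that is $\lesssim\sqrt{b\sqrt m\,J}$ is acceptable. We split $z_S$ as in \eqref{eq:algebra}.

\medskip\noindent{\bf The direction $w^{-2}\Sigma z_S$.} Let $\Lambda_S$ be the likelihood ratio for shifting $N$ by $\phi_S$. Differentiating the Gaussian density gives
\begin{equation}\label{eq:coarse}
\ip{\nabla\tilde Y_S(p+\phi_S)}{w^{-2}\Sigma z_S}=w^{-2}\,\E_N\big[Y_S(p+N)\,(\ip N{z_S}+\rho_S)\big],
\end{equation}
where $\rho_S=(\Lambda_S-1)\ip N{z_S}-\Lambda_S\ip{\phi_S}{z_S}$.

By Lemma~\ref{lem:lr} and \eqref{eq:short}, $\E_N\rho_S^2=O(\chi_S^2\norm{z_S}_\Sigma^2)=O(\chi_S^2w^2b)$. Also $\E_{S,N}Y_S(p+N)^2\le|\mathcal I|J$. By Cauchy--Schwarz and Lemma~\ref{lem:steps}, the contribution of $\rho_S$ to the mean of \eqref{eq:coarse} is at most
\[O\Big(w^{-1}\sqrt{|\mathcal I|\,J\,\lambda b^2}\Big)\lesssim\sqrt{b^2J/\sqrt m}\le\sqrt{b\sqrt m\,J}.\]
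Let $N^\circ$ be $N$ with the average of its coordinates subtracted. The contribution of $\ip N{z_S}$ is exactly
\[w^{-2}\int_{\mathcal I}\E_N\ip{N^\circ}{c(A_\tau(p+N))}\,d\tau.\]
The event $\norm{N^\circ}_\infty>2Lw$ contributes a negligible amount. Outside it, apply Lemma~\ref{lem:first} with $q=w$, $D=B$ and $v=N^\circ/2Lw$. The result is $O(L^2\gamma b)+O(L\sqrt m/\gamma)\int\Prog\,d\Pi_k$.

\medskip\noindent{\bf The direction $u_S$.} The step sizes take at most $L$ values, so it suffices to treat one event $\mathcal E=\{\lambda_S=\lambda'\}$. Let
\[M=\tfrac12\lambda'\,\E_S[u_Su_S^\top;\mathcal E]\preceq\tfrac12\Sigma,\qquad\sigma_j^2=M_{jj}.\]
Write $N=N_1+N_2$, with independent $N_1\sim\cN(0,M)$ and $N_2\sim\cN(0,\Sigma-M)$. Now let $\Lambda_S$ be the likelihood ratio for shifting $N_2$ by $\phi_S$. Lemma~\ref{lem:lr} applies with $t\le5\kappa$.

On $\mathcal E$ the vector $u_S$ lies in the range of $M$. With $\zeta_S=u_S^\top M^+N_1$, integration by parts in $N_1$ gives
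\begin{equation}\label{eq:fine}
\E_S\big[\ip{\nabla\tilde Y_S(p+\phi_S)}{u_S};\mathcal E\big]=\int_{\mathcal I}\E\big[\Lambda_S\,h_S(A_\tau(p+N))\,\zeta_S;\mathcal E\big]\,d\tau .
\end{equation}
Only coordinates near the threshold matter. Given $N_2$ and $\tau$, let
\[W=\{j\in B:|p_j+(N_2)_j-\tau|\le L\sigma_j\}.\]
This set does not depend on $S$. Let $\tilde A$ be the set $A_\tau(p+N)$ computed with $N_1$ replaced by zero outside $W$. The two sets differ with probability at most $2be^{-L^2/2}$, and $\Lambda_S>3$ with probability at most $2e^{-L}$. Since $\E[\zeta_S^2;\mathcal E]\le2b/\lambda'$, H\"older's inequality lets us use $\tilde A$ and $\min\{\Lambda_S,3\}$ in \eqref{eq:fine} at negligible cost.

The factors other than $\zeta_S$ now depend on $N_1$ only through its coordinates in $W$. So we may replace $\zeta_S$ by its conditional expectation given $S$, $N_2$ and those coordinates. This is $\tilde\zeta_S=(u_S)_W^\top M_W^+(N_1)_W$, where $M_W$ is the principal submatrix on $W$. By the definition of $M$,
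\[\E\big[\tilde\zeta_S^2;\mathcal E\mid N_2\big]=\frac{2\,\mathrm{rank}(M_W)}{\lambda'}\le\frac{2|W|}{\lambda'}.\]
Moreover $\int|W|\,d\tau\le2L\sum_j\sigma_j$. Apply Cauchy--Schwarz, and then change $\tilde A$ back to $A_\tau(p+N)$. Up to a negligible term, \eqref{eq:fine} has absolute value at most
\[6\sqrt{J\cdot L\textstyle\sum_j\sigma_j/\lambda'}.\]
It remains to show that $\sum_j\sigma_j/\lambda'\lesssim b\sqrt m$. If $\lambda'=\lambda$, this follows from $\sigma_j\le w$. If $\lambda'<\lambda$, then $\norm{u_S}_2^2\le b$ and Lemma~\ref{lem:steps} give
\[\frac{\sum_j\sigma_j}{\lambda'}\le\frac{\sqrt{b\,\tr M}}{\lambda'}\le b\sqrt{\frac{\Pr[\mathcal E]}{\lambda'}}\lesssim b\sqrt b.\qedhere\]
\end{proof}

We restore the block index. Write $a_S^k$ for $a_S$ and $\bar F_k$ for $\bar F$. Let $R_k=\bar G(p)-\bar F_k(p)$, which is nonnegative by Jensen's inequality.

\begin{corollary}\label{cor:block}
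For some $0\le e_k\lesssim\gamma|B_k|+(\sqrt m/\gamma)\int\Prog\,d\Pi_k$,
\[\E_S\big[f_S(U_{k-1}\cup(S\cap B_k))-f_S(U_{k-1})\big]\ge\bar F_k(p)+R_k+\E_S\big[a_S^k\,(h_S(U_k)-h_S(U_{k-1}))\big]-e_k.\]
\end{corollary}
\begin{proof}
By Fact~\ref{fact:lov}, the left side is at least $\E_S\ip{\nabla G_S(p+\phi_S)}{\one_{S\cap B}}$. Write $G_S=\bar G+(G_S-\bar G)$ and apply Lemma~\ref{lem:curv} to the first part. For the second part, use $\one_{S\cap B}=z_S+a_S\one_B$, Lemma~\ref{lem:error}, and the identity $\ip{\nabla(G_S-\bar G)}{\one_B}=h_S(U_k)-h_S(U_{k-1})$.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $B_0$ consist of one anchor with marginal $1$, and $B_{K+1}$ of one anchor with marginal $0$. Put $w_0=w_{K+1}=0$, $a_S^0=1$, $a_S^{K+1}=0$ and $U_0=\emptyset$. For $0\le k\le K$ let
\[q_k=\Big(\min_{B_k}p-\max_{B_{k+1}}p\Big)+w_k+w_{k+1}.\]
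Let $\Pi$ be the sum of $\Pi_1,\dots,\Pi_K$ and of point masses $q_k$ at the sets $U_k$. By Lemma~\ref{lem:blocks}, its total mass is at most $4L+7$.

\medskip\noindent{\bf The comparator's loss.} By submodularity,
\[f_S(S)-f_S(\emptyset)=\sum_k\big(f_S(S\cap U_k)-f_S(S\cap U_{k-1})\big)\ge\sum_k\big(f_S(U_{k-1}\cup(S\cap B_k))-f_S(U_{k-1})\big).\]
We apply Corollary~\ref{cor:block} to each summand. The blocks are sorted by $p$, so the definition of the Lov\'asz extension and \eqref{eq:levels} give
\[\bar f(\emptyset)+\sum_k\bar F_k(p)=\int_0^1\bar f(\{p>\tau\})\,d\tau=\min\bar f+R_0.\]
Summation by parts, with $\E_Sh_S(\emptyset)=0$, gives
\[\sum_{k=1}^K\E_S\big[a_S^k(h_S(U_k)-h_S(U_{k-1}))\big]=\sum_{k=0}^K\Big\langle\frac{\one_{B_k}}{|B_k|}-\frac{\one_{B_{k+1}}}{|B_{k+1}|},\ c(U_k)\Big\rangle.\]
Lemma~\ref{lem:first} applies to the $k$th term with $q=q_k$ and $D=B_k\cup B_{k+1}$, since at least one of these two sets is a block. Adding all the errors, we obtain
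\begin{equation}\label{eq:signal}
\min\bar f+\sum_{k=0}^KR_k-\E_Sf_S(S)\lesssim\gamma n+\frac{\sqrt m}\gamma\int\Prog\,d\Pi.
\end{equation}

\medskip\noindent{\bf The cost of exploring.} By \eqref{eq:levels}, and up to a negligible term,
\[\int g\,d\Pi_k=R_k+\int_{\min_{B_k}p}^{\max_{B_k}p}g(\{p>\tau\})\,d\tau+Lw_k\big(g(U_{k-1})+g(U_k)\big).\]
For $\tau$ in the gap between $B_k$ and $B_{k+1}$ we have $\{p>\tau\}=U_k$. So these integrals, together with the gap parts of the terms $q_kg(U_k)$, sum to $R_0$. By property 3 of Lemma~\ref{lem:blocks},
\[\int g\,d\Pi\le\sum_{k=0}^KR_k+(L+1)(2LR_0+2\gamma n)+\gamma n\le4L^2\Big(\sum_{k=0}^KR_k+\gamma n\Big).\]
Let $\pi$ be $\Pi/4L^2$, with the remaining probability placed on a minimizer of $\bar f$. Then $\E_\pi\bar f\le\min\bar f+\sum_{k=0}^KR_k+\gamma n$ and $\int\Prog\,d\Pi\le4L^2\,\E_\pi\Prog$. Substituting both bounds into \eqref{eq:signal} proves the lemma.
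\end{proof}

\begin{thebibliography}{BDKP15}\small
\bibitem[BLS25]{BLS25} A. Bakhtiari, T. Lattimore, C. Szepesv\'ari. Thompson sampling for bandit convex optimisation. COLT 2025.
\bibitem[BC12]{BC12} S. Bubeck, N. Cesa-Bianchi. Regret analysis of stochastic and nonstochastic multi-armed bandit problems. Found. Trends Mach. Learn., 2012.
\bibitem[BDKP15]{BDKP15} S. Bubeck, O. Dekel, T. Koren, Y. Peres. Bandit convex optimization: $\sqrt T$ regret in one dimension. COLT 2015.
\bibitem[BE16]{BE16} S. Bubeck, R. Eldan. Multi-scale exploration of convex functions and bandit convex optimization. COLT 2016.
\bibitem[BLE17]{BLE17} S. Bubeck, Y. T. Lee, R. Eldan. Kernel-based methods for bandit convex optimization. STOC 2017.
\bibitem[CCK21]{CCK21} D. Chakrabarty, Y. Chen, S. Khanna. A polynomial lower bound on the number of rounds for parallel submodular function minimization and matroid intersection. arXiv:2111.07474.
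\bibitem[CGJS23]{CGJS23} D. Chakrabarty, A. Graur, H. Jiang, A. Sidford. Parallel submodular function minimization. arXiv:2309.04643.
\bibitem[DHK07]{DHK07} V. Dani, T. Hayes, S. Kakade. The price of bandit information for online optimization. NIPS 2007.
\bibitem[DV04]{DV04} J. Dunagan, S. Vempala. Optimal outlier removal in high-dimensional spaces. J. Comput. Syst. Sci., 2004.
\bibitem[FHLM24]{FHLM24} H. Fokkema, D. van der Hoeven, T. Lattimore, J. Mayo. Online Newton method for bandit convex optimisation. COLT 2024.
\bibitem[HK12]{HK12} E. Hazan, S. Kale. Online submodular minimization. J. Mach. Learn. Res., 2012.
\bibitem[Ito19]{Ito19} S. Ito. Submodular function minimization with noisy evaluation oracle. NeurIPS 2019.
\bibitem[Lat20]{Lat20} T. Lattimore. Improved regret for zeroth-order adversarial bandit convex optimisation. Math. Stat. Learn., 2020.
\bibitem[LG23]{LG23} T. Lattimore, A. Gy\"orgy. A second-order method for stochastic bandit convex optimisation. COLT 2023.
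\bibitem[LS19]{LS19} T. Lattimore, C. Szepesv\'ari. An information-theoretic approach to minimax regret in partial monitoring. COLT 2019.
\bibitem[Lov83]{Lov83} L. Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, 1983.
\bibitem[Raj26]{Raj26} N. Rajaraman. The price of hidden curvature. Preprint, 2026. Cited from memory, for context only.
\bibitem[RV16]{RV16} D. Russo, B. Van Roy. An information-theoretic analysis of Thompson sampling. J. Mach. Learn. Res., 2016.
\bibitem[ST18]{ST18} A. Sidford, K. Tian. Coordinate methods for accelerating $\ell_\infty$ regression and faster approximate maximum flow. FOCS 2018.
\bibitem[SF11]{SF11} Z. Svitkina, L. Fleischer. Submodular approximation: sampling-based algorithms and lower bounds. SIAM J. Comput., 2011.
\bibitem[Zin03]{Zin03} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
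\end{thebibliography}

\appendix
\section{Missing proofs from Section~\ref{sec:long}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:lr}]
We have $\Lambda=\exp(t\xi-t^2/2)$ for a standard Gaussian $\xi$. The moment bound follows from $|e^x-1|\le|x|e^{|x|}$ and $t\le1$. Except with probability $2e^{-L}$ we have $|\xi|\le\sqrt{2L}$, and then $|\log\Lambda|\le2t\sqrt L\le1$. Finally, $|e^x-1|\le2|x|$ for $|x|\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Write $N=N_1+N_2$, with independent summands of covariance $\Sigma/2$. Let $H_1(x)\succeq0$ be the Hessian of $x\mapsto\E\bar F(x+N_1)$. Since $\Sigma/2\succeq\gamma^2I/4$, the vector $N_1$ has an independent summand $\cN(0,\gamma^2I/4)$. Integrating by parts against it, and using $|\partial_j\bar F|\le1$, gives $(H_1)_{jj}\le2/\gamma$. So $\tr H_1\le2b/\gamma$ everywhere. The same bound holds for $H=\E H_1(p+N_2)$.

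Let $\Lambda$ be the likelihood ratio for shifting $N_2$ by $\phi$. Then
\[\nabla^2\bar G(p+\phi)-H=\E\big[(\Lambda-1)H_1(p+N_2)\big].\]
Apply Lemma~\ref{lem:lr} with $\sqrt2\,t$ in place of $t$. By Cauchy--Schwarz, the event $|\Lambda-1|\le6t\sqrt L$ contributes at most
\[6t\sqrt L\ \E|v^\top H_1v'|\le6t\sqrt L\,\norm v_H\norm{v'}_H.\]
Its complement has probability at most $2e^{-L}$. By Cauchy--Schwarz and the moment bound, it contributes $O(b/\gamma)e^{-L/2}\norm v_2\norm{v'}_2$.
\end{proof}

\end{document}
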